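\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\title{The Optimal Constants in the Concentration of the Missing Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The missing mass of an iid sample of size $n$ exceeds its mean by $\eps$ with
probability at most $e^{-n\eps^2}$, and falls short of it by $\eps$ with
probability at most $e^{-1.92n\eps^2}$. We replace $1$ and $1.92$ by the best
possible constants. The first is given by a variational formula and lies between
$2.2$ and $2.21$; the second is $3.1055\ldots$. Both inequalities hold for every
sample size, every deviation and every discrete distribution, with no prefactor.
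\end{abstract}

\section{Introduction}
The inequality of Kearns and Saul \cite{KS} asserts that a Bernoulli variable
$\xi$ with mean $q$ satisfies
\begin{equation}\label{eq:ks}
\E e^{\lambda(\xi-q)}\le\exp\Big(\frac{1-2q}{4\log((1-q)/q)}\,\lambda^2\Big),
\qquad\lambda\in\mathbb R .
\end{equation}
It cannot be improved for any $q$, which makes it well suited to sums whose
terms have very different means.

The missing mass is such a sum. Draw $X_1,\dots,X_n$ independently from a
distribution $\mathbf p=(p_1,p_2,\dots)$, let $\xi_j$ be the indicator that $j$
was never drawn, and put
\[
U_n=\sum_jp_j\xi_j .
\]
Subgaussian concentration of $U_n$ goes back to McAllester and Schapire
\cite{MS}. McAllester and Ortiz \cite{MO} used the negative association of the
$\xi_j$ to treat them as independent, and obtained the constants $1$ and $e/2$
for the upper and lower tails. Berend and Kontorovich \cite{BK} gave a complete
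proof of (\ref{eq:ks}), refined it, and deduced
\begin{equation}\label{eq:bk}
\P(U_n>\E U_n+\eps)\le e^{-n\eps^2},\qquad
\P(U_n<\E U_n-\eps)\le e^{-1.92n\eps^2}.
\end{equation}

Later work has produced distribution-dependent bounds \cite{BBO,Mou,Sk1} and
subgamma bounds that improve the upper tail for small $\eps$ \cite{CT}. As far as
we know, the constants in (\ref{eq:bk}) have not been improved. Chandra and
Thangaraj \cite{CT} regard them as essentially the best subgaussian ones, and show
that $1$ is tight when the sample size is Poisson.

For a fixed sample size, however, the dependence among the $\xi_j$ affects the
leading order of the exponent, and passing to independent variables discards it.
We retain it by means of the tangent bound
\begin{equation}\label{eq:tangent}
\log y\le t(y-1)+c(t),\qquad c(t):=t-1-\log t,\quad y,t>0 .
\end{equation}
The choice $t=1$ corresponds to independence. For uniform distributions,
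optimizing over $t$ recovers the large deviation exponent of the classical
occupancy problem \cite{KMPS,DNW}. Our task is to treat arbitrary distributions
and to lose nothing at finite $n$.

\section{Main results}
For $\theta>0$ define
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\inf_{t\ge1}\ \sup_{a>0}\
\Big\{c(t)+\frac1a\log\big(1+(e^{\theta a}-1)e^{-ta}\big)-\theta e^{-a}\Big\},
\qquad
C_+=\inf_{\theta>0}\frac{\theta^2}{4\Lambda(\theta)} .
\end{equation}

\begin{theorem}\label{thm:upper}
For all $\mathbf p$, $n\ge1$ and $\eps>0$,
\[
\P(U_n\ge\E U_n+\eps)\le e^{-C_+n\eps^2}.
\]
Moreover, $2.2\le C_+<2.2093$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $\mathbf p$, $n\ge1$ and $\eps>0$,
\[
\P(U_n\le\E U_n-\eps)\le e^{-C_-n\eps^2},
\]
where
\[
C_-=\frac1{2v}\approx3.10555,\qquad
v=\max_{a>0}\,ae^{-a}\big(1-(1+a)e^{-a}\big)\approx0.161002 .
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
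Neither $C_+$ nor $C_-$ can be replaced by a larger number, even if the
right-hand side is multiplied by a constant and $n$ is assumed large.
\end{theorem}

The function $\Lambda$ is the worst-case cumulant generating function in the
limit. Indeed, Lemmas \ref{lem:formula} and \ref{lem:attained} below show that
\[
n\Lambda(\theta)-o(n)\le\sup_{\mathbf p}\log\E e^{n\theta(U_n-\E U_n)}
\le n\Lambda(\theta)+\log2 .
\]
Most of the work for Theorem \ref{thm:upper} goes into removing the resulting
factor $2$. We do this with two anti-concentration arguments. One pairs subsets,
as in Erd\H os's solution of the Littlewood--Offord problem \cite{Er}. The other
uses a characteristic function, in the manner of Esseen \cite{Es}.
Theorem \ref{thm:lower} is proved by applying (\ref{eq:tangent}) to one draw at a
time.

\section{Proofs}
Write $Z=U_n-\E U_n$ and $\psi(\lambda)=\log\E e^{\lambda Z}$. Merging atoms of
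total mass $\eta$ changes $Z$ by at most $2\eta$. We may therefore assume that
$\mathbf p$ has finite support, and also that all $p_j\in(0,1)$. To a mass $p$ we
attach
\[
a=np,\qquad q=(1-p)^n,\qquad b=-\log q,\qquad\beta=b/n=-\log(1-p),
\]
with a subscript $j$ when $p=p_j$. Thus $\E U_n=\sum_jp_jq_j$.

Three elementary facts are used repeatedly. First, the function
\[
\Sigma(y)=\log\frac{\sinh(y/2)}{y/2}=\sum_{i\ge1}\log\Big(1+\frac{y^2}{4\pi^2i^2}\Big)
\]
satisfies $y^2/24-y^4/2880\le\Sigma(y)\le\min(y^2/24,y/2)$ and
$0\le\Sigma'(y)\le y/12$ for $y>0$. Also $y\Sigma'(y)$ increases and
$\Sigma(y)/y^2$ decreases. Second, differentiation gives
\begin{equation}\label{eq:cx}
c(1+x+x^2/3)\le x^2/2,\qquad x\ge-1 .
\end{equation}
Third, suppose that a convex function takes the values $f_1,f_2,f_3$ at three
equally spaced points, with $f_2$ the smallest. Then its minimum is at least
$2f_2-\max(f_1,f_3)$. We call this the \emph{three-point test}. Every numerical
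claim below reduces to evaluating explicit elementary functions at finitely many
stated points.

We begin with small deviations.

\begin{lemma}\label{lem:cantelli}
The quantity $n\Var U_n$ is at most $0.25$, $0.23$, $0.193$, $0.174$ for
$n\ge1,2,3,7$ respectively.\footnote{The value $0.477/n$ reported for the
maximal variance in \cite{Sk2} is incompatible with this lemma, and also with
the bound $0.2603\ldots/n$ in \cite{CT}.} Consequently:
\begin{itemize}
\item[(a)] $\P(Z\le-\eps)\le e^{-C_-n\eps^2}$ if $n\le3$, or $\eps\ge1/e$, or
$n\eps^2\le0.303$, or $n\ge7$ and $n\eps^2\le0.36$.
\item[(b)] $\P(Z\ge\eps)\le e^{-2.21n\eps^2}$ if $n=1$, or $n\eps^2\le0.55$, or
$n\ge3$ and $n\eps^2\le0.68$, or $n\ge7$ and $n\eps^2\le0.76$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_m=p_{X_m}(1-p_{X_m})^{n-m}$ if $X_m$ has not been drawn before, and
$Y_m=0$ otherwise. The $m$th increment of the Doob martingale of $U_n$ is
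$\E(Y_m\mid X_1,\dots,X_{m-1})-Y_m$. Hence $\Var U_n\le\sum_m\E(Y_m-B/n)^2$ for
any constant $B$. Summing a geometric series gives
\[
n\Var U_n\le B^2+\sum_jp_j\cdot np_j(1-p_j)^{n-1}(1-2B-q_j).
\]
For fixed $q$, the factor $np(1-p)^{n-1}=nq(q^{-1/n}-1)$ decreases with $n$. So
it suffices to bound $h(x)=n(1-x)x^{n-1}(1-2B-x^n)$ on $[0,1]$ for $n=1,2,3,7$.
We take $B=0.5,\,0.45,\,1/3,\,0.3$ respectively.

For $n=1$ we have $h\le0$, and for $n=2$ we have $h\le2x(0.1-x^2)\le0.025$. For
$n=3,7$ we have $(\log h)''\le-8$ wherever $h>0$. At $x=0.45$ and $x=0.74$
respectively, $h\le0.08093$ and $h\le0.08323$, and $|(\log h)'|\le0.14$. The
maximum of $h$ thus exceeds these values by a factor of at most $1.0013$, which
gives the variance bounds.

If $n\Var U_n\le V$, Cantelli's inequality bounds each tail by
$1/(1+n\eps^2/V)$. The inequality $1+x/V\ge e^{Cx}$ holds on an interval starting
at $0$, so only the stated endpoints need checking. For (a), note in addition that
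\[
-Z\le\sum_{j:\,\xi_j=0}p_jq_j\le\big(n/(n+1)\big)^{n+1}<1/e .
\]
For $n=1,2,3$ this restricts $n\eps^2$ to at most $0.0625$, $0.176$, $0.301$, and
Cantelli's inequality covers these values. For (b) with $n=1$, the event
$Z\ge\eps$ requires that the largest atom has mass at least $\eps$ and is not
drawn. Its probability is at most $1-\eps\le e^{-2.21\eps^2}$.
\end{proof}

The next lemma reduces the lower tail to an inequality for a single atom. Put
$r=p/(1-p)$ and $A=nr$, so that $a\le b\le A$.

\begin{lemma}\label{lem:recursion}
Let $s>0$ and $t,k\in(0,1)$. For $p$ with $q>k$ put $z=s(q-k)$,
$\gamma=rt/(1+t)$ and
\[
J=-\log(1-k/q)+n\log\big(1+(1-t)r\big)+\Sigma(sa)-\Sigma(za)
-\big(\tfrac12+\gamma\big)a(s-z).
\]
If $J\ge0$ for all such $p$, then $\psi(-ns)\le n(c(t)+sk)$.
\end{lemma}
\begin{proof}
Let $\phi(x)=tx$ for $0\le x\le1/t-1$, and $\phi(x)=\log(1+x)-c(t)$ for larger
$x$. This function is concave and vanishes at $0$, so it is subadditive. Also
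$\phi(x)\le\log(1+x)\le c(t)+\phi(x)$. For each mass $p$ define
\[
y_0=sa,\qquad y_{m+1}=y_m-\phi\big(p(e^{y_m}-1)\big).
\]
All $y_m$ are positive, because $e^{-y_{m+1}}\le p+(1-p)e^{-y_m}$.

Write $y_m(S)=\sum_{j\in S}y_m(p_j)$. If $S$ and $S'$ are the sets of unseen
atoms before and after a draw, then
\[
\E\big(e^{-y_m(S')}\mid S\big)
=e^{-y_m(S)}\Big(1+\sum_{j\in S}p_j(e^{y_m(p_j)}-1)\Big)
\le e^{c(t)-y_{m+1}(S)} .
\]
Applying this from the last draw back to the first yields
$\psi(-ns)\le nc(t)+\sum_j(sa_jq_j-y_n(p_j))$. It remains to prove that
$y_n\ge za$ whenever $q>k$.

We claim that, with $\phi=\phi(x)$,
\begin{equation}\label{eq:step}
e^{\phi}-1\le tx\big(1+\phi/(1+t)\big).
\end{equation}
Regard the right side minus the left as a function of $\phi$; it vanishes at $0$.
For $\phi\le1-t$ we have $tx=\phi$, and the derivative is
$1+2\phi/(1+t)-e^\phi$. This is nonnegative since
$e^\phi\le(2+\phi)/(2-\phi)$. For $\phi\ge1-t$ we have $tx=e^{\phi-1+t}-t$, and
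the derivative is
\[
e^{\phi-1+t}\Big(1+\frac{1+\phi}{1+t}-e^{1-t}\Big)-\frac t{1+t}.
\]
This agrees with the previous expression at $\phi=1-t$ and increases afterwards.
The claim follows.

Now let $x=p(e^{y_m}-1)$ and $\tau=(e^{\phi}-1)/x\le1$. Then
$1-e^{-y_{m+1}}=(1-p\tau)(1-e^{-y_m})$, and (\ref{eq:step}) gives
\[
\log\frac{1-tp}{1-p\tau}\le r\max(\tau-t,0)\le\gamma\phi=\gamma(y_m-y_{m+1}).
\]
So the concave function $\Phi(y)=\log(1-e^{-y})-\gamma y$ satisfies
$\Phi(y_n)\ge\Phi(sa)+n\log(1-tp)$. Since
$\log(1-e^{-y})=\log y-y/2+\Sigma(y)$, the right side equals $\Phi(za)+J$.

Hence $\Phi(y_n)\ge\Phi(za)$, and also $\Phi(sa)>\Phi(za)$. By concavity, the
latter shows that $\Phi$ is strictly increasing on $(0,za]$. The former then
gives $y_n\ge za$.
\end{proof}

\begin{lemma}\label{lem:lowermgf}
\begin{itemize}
\item[(a)] We have $\psi(-1.2n)\le0.1122n$ for $n\ge8$,
$\psi(-1.55n)\le0.191n$ for $n\ge5$, and $\psi(-2n)\le0.313n$ for $n\ge4$.
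\item[(b)] If $0<s\le1$ and $n\ge14/s$, then $\psi(-ns)\le nvs^2/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We apply Lemma \ref{lem:recursion} for $n\ge n_0$ with the following
parameters. The last two columns are used at the end.
\[
\begin{array}{cccc|c|c}
s&t&k&n_0&p&f(p)\\\hline
1.2&0.72&0.053&8&0.16,\ 0.18,\ 0.20&0.0191,\ 0.0141,\ 0.0185\\
1.55&0.66&0.0745&5&0.24,\ 0.26,\ 0.28&0.0204,\ 0.0161,\ 0.0183\\
2&0.6&0.101&4&0.28,\ 0.30,\ 0.32&0.0192,\ 0.0160,\ 0.0202
\end{array}
\]
Put $\delta=1-t$, $\gamma_0=t/(1+t)$ and $\omega=1/(8\gamma_0-2)$. Then
\[
n\log(1+\delta r)=\frac b\beta\log(t+\delta e^\beta)\ge\delta b,\qquad
\big(\tfrac12+\gamma\big)a
=b\Big[\gamma_0\frac{e^\beta-1}\beta
+\big(\tfrac12-\gamma_0\big)\frac{1-e^{-\beta}}\beta\Big]\le\frac A2 .
\]
If $s-z\le\omega$, then $q\ge1+k-\omega/s$, so $\beta\le0.13$ and
$A\le1.07b$. As $k/q\ge ekb$, we get $J\ge b(ek+\delta-0.535\omega)>0$ in each row.

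Let $s-z>\omega$. Fix $q$, and hence $b$ and $z$, and vary $\beta$. The second
derivative of $\log(t+\delta e^\beta)$ is at most $1/4$. Hence the first quantity
displayed above has derivative at most $b/8$. The second has derivative at least
$b(\gamma_0-1/4)=b/(8\omega)$. Finally, $\Sigma(sa)-\Sigma(za)$ increases with
$a$, so it decreases with $\beta$. Thus $J$ decreases with $\beta$, and we may
assume $n=n_0$.

Since $aq\le1/e$, we have $\Sigma(za)\le sza/65$. Therefore $J\ge Af(p)$, where
\begin{align*}
f(p)={}&-\frac{\log(1-k/q)}A+\frac{\log(1+\delta r)}r
+(1-p)\Big(\frac{s^2a}{24}-\frac{s^4a^3}{2880}\Big)\\
&-\frac{s^2(q-k)}{65}-s(1-q+k)\Big(\frac12-\big(\tfrac12-\gamma_0\big)p\Big).
\end{align*}
We check that $f$ is convex on $\{q>k\}$. The second line is convex, because $q$
is convex and decreasing and $\gamma_0>s/65$. The first term is
$\sum_{i\ge1}k^i/(inp(1-p)^{in-1})$, a sum of log-convex functions. Applying
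$h''\ge h\cdot(\log h)''$ to the summand $i=1$ shows that its second derivative
is at least
\begin{equation}\label{eq:curv}
ek\,(1-1/n)\big(1+(n-1)^{1/3}\big)^3 .
\end{equation}
The second term is $\int_0^\delta(1+xr)^{-1}dx$, with second derivative at least
$-\delta^2/(1-p)^3\ge-\delta^2k^{-3/n}$. The third has second derivative at least
$-ns^2/12-n^3s^4/3840$. In each row (\ref{eq:curv}) exceeds $2.8$, while the
negative contributions total less than $2.6$. So $f$ is convex, and the
three-point test with the tabulated values gives $f>0$.

(b) The maximum defining $v$ is attained at $a_*\approx1.937548$. Put
\[
\kappa=a_*e^{-a_*}\approx0.279117,\qquad k_0=\frac{v-\kappa^2}2\approx0.041548,
\qquad k_1=\frac{\kappa^2}3+\frac{k_0}2,\qquad w=\frac{1-q}2-\kappa .
\]
As a function of $b$, the product $bqw$ is log-concave where it is positive. The
identity $2bqw+\kappa^2=bq(1-(1+b)q)+(bq-\kappa)^2$ shows that it is stationary
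at $b=a_*$, with value $k_0$. Hence
\begin{equation}\label{eq:first}
bw\le k_0/q\qquad\text{for all }b>0 .
\end{equation}
Take $t=1-\kappa s+\kappa^2s^2/3$ and $k=k_0s$. Then $c(t)+sk\le vs^2/2$ by
(\ref{eq:cx}). Using $\gamma\le r/2$ and expanding the logarithms to second
order, we get
\[
\frac J{s^2}\ge\frac{k_0/q-Aw}s+\frac{k_0^2}{2q^2}
-A\Big(k_1+\frac{\kappa^2r}2\Big)+\frac{\Sigma(sa)-\Sigma(za)}{s^2}.
\]
If $w\le0$, then $b\le0.82$, $r\le0.061$ and $A\le1.03b$. The right side is then
at least $b(ek_0-0.052)>0$.

Let $w>0$. Fix $q$, and let a tilde denote the value of a quantity at $n=14$. As
$A-b$ is convex in $1/n$ and vanishes at $0$, we have $A-b\le s(\tilde A-b)$.
With (\ref{eq:first}), this shows that the first term is at least
$k_0/q-\tilde Aw$. Moreover $A\le\tilde A$, $r\le\tilde r$,
$\Sigma(sa)/s^2\ge\Sigma(\tilde a)$ and $\Sigma(za)/s^2\le\tilde Aq/65$. So
$J/s^2\ge\tilde Af_0(\tilde p)$, where, with $n=14$,
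\[
f_0(p)=\frac1A\Big(\frac{k_0}q+\frac{k_0^2}{2q^2}\Big)-w-k_1-\frac{\kappa^2r}2
+(1-p)\Big(\frac a{24}-\frac{a^3}{2880}\Big)-\frac q{65}.
\]
For $p\ge1/2$ the first term exceeds $12/(1-p)$, and $f_0>0$. On $(0,1/2]$ we
argue as in (a). Here (\ref{eq:curv}) with $k=k_0$ exceeds $3.9$, and the negative
contributions to $f_0''$ total at most $8\kappa^2+14/12+14^3/3840<2.6$. So $f_0$
is convex there. Its values at $0.10,0.11,0.12$ are $0.0179,0.0141,0.0147$, and
the three-point test applies.
\end{proof}

We turn to the upper tail. Given $\theta>0$, $t\ge1$ and a real $K$, put
$d=\theta-t$ and
\[
W(a)=(e^{\theta a}-1)e^{-ta},\qquad u=\frac W{1+W},\qquad
g(a)=\frac{\log(1+W)}a,\qquad G(a)=g(a)-\theta e^{-a},
\]
\[
\rho=4u(1-u),\qquad \ell=n\big(g(a)-\theta q-K\big),\qquad
\nu(p)=\Big(\frac1p-\frac1\beta\Big)\log2 .
\]
The function $\nu$ increases from $\frac12\log2$ to $\log2$. From
$\log(e^y-1)=\log y+y/2+\Sigma(y)$ we see that, for $z>0$,
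\begin{equation}\label{eq:criterion}
g(a)\le z\quad\Longleftrightarrow\quad
\frac1a\log\frac\theta z+\frac{\theta-z}2+\frac{\Sigma(\theta a)-\Sigma(za)}a\le t .
\end{equation}
In particular,
\begin{equation}\label{eq:negative}
G\le0\text{ on }(0,1]\qquad\text{if}\qquad t-1\ge\theta(1-1/e)/2+\theta^2/24 .
\end{equation}
We also record that
\begin{equation}\label{eq:second}
(aG)''\le\frac{d^2e^{da}-t^2e^{-ta}}{(1+W)^2}-\theta(a-2)e^{-a}.
\end{equation}
Finally, define
\[
\Gamma(x)=-\log\frac{2+e^{-x}}3,\qquad
\Xi(y)=\frac6{y^2}\log\frac3{2+\cos y}.
\]

\begin{lemma}\label{lem:formula}
Let $Y=\sum_jp_jB_j$, where the $B_j$ are independent Bernoulli variables with
means $u(a_j)$. Let $\varrho(x)=e^{-nc(t(1-x))}\le1$, with $\varrho(1)=0$.
\begin{itemize}
\item[(a)] $\psi(n\theta)=n(c(t)+K)+\sum_jp_j\ell_j+\log\E\varrho(Y)$.
\item[(b)] $g'(a)\ge-(\log2)/a^2$. Moreover $\ell\le\nu(p)+n(G(b)-K)$ always, and
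$\ell\le0.287\,\theta+n(G(a)-K)$ if $n\ge8$. In particular,
$\psi(n\theta)\le n\Lambda(\theta)+\log2$.
\item[(c)] Let $t>1$ and $0<\tau\le2t^2c(t)/(t-1)^2$. Then
$\log\E\varrho(Y)\le-\sum_jp_j\Gamma(D_j)$, where
\[
D=\tfrac38\,\tau a\rho\;\Xi\big(a\sqrt{3\tau/n}\big)\ \text{ if }\rho\ge2/3,
\qquad D=0\ \text{ otherwise}.
\]
The function $\Xi$ decreases on $(0,2\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A set $T$ of atoms, of mass $p(T)$, is entirely unseen with probability
\begin{equation}\label{eq:unseen}
(1-p(T))^n=e^{nc(t)-ntp(T)}\varrho(p(T)).
\end{equation}
Expanding $e^{n\theta U_n}=\prod_j(1+(e^{\theta a_j}-1)\xi_j)$ gives
\[
\E e^{n\theta U_n}=e^{nc(t)}\sum_T\varrho(p(T))\prod_{j\in T}W(a_j)
=e^{nc(t)}\,\E\varrho(Y)\prod_j(1+W(a_j)),
\]
which is (a).

(b) Let $H$ be the binary entropy, so that $\log(1+W)=H(u)+u\log W$. Then
\[
-a^2g'=H(u)+u\Big(\log(1-e^{-\theta a})-\frac{\theta a}{e^{\theta a}-1}\Big)\le\log2 .
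\]
Hence $n(g(a)-g(b))\le\nu(p)$. This gives the first bound on $\ell$, and with (a)
the bound on $\psi$.

For the second bound we need $n(e^{-a}-q)\le0.287$. At its maximum over
$a\in[0,n]$ this quantity equals $ae^{-a}$, and either $a=n$ or
$(n-1)(\beta/p-1)=1$. For $a\le1.88$ and $n\ge8$,
\[
(n-1)\Big(\frac\beta p-1\Big)
\le\Big(1-\frac1n\Big)\Big(\frac a2+\frac{a^2}{3(n-a)}\Big)\le0.94+\frac{0.41}n<1 .
\]
So the maximum is at most $1.88e^{-1.88}<0.287$.

(c) The function $\sin y/(y(2+\cos y))$ decreases from $1/3$ on $(0,\pi)$; this
contains the Cusa--Huygens inequality. Indeed, its derivative has the sign of
$y(1+2\cos y)-\sin y\,(2+\cos y)$, which vanishes at $0$ and has derivative
$2\sin y\,(\sin y-y)\le0$. On integrating, we find that $\Xi$ decreases from $1$
on $(0,\pi]$. It clearly decreases on $[\pi,2\pi)$, and it is below $1$ for all
$y\ge\pi$. Thus $e^{-y^2/6}\le(2+\cos y)/3$ for all $y$.

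Put $x_0=1-1/t$ and $\zeta=\sqrt{3\tau n}$. Since $c(y)/(y-1)^2$ is decreasing,
\[
\varrho(x)\le e^{-n\tau(x-x_0)^2/2}\le\frac{2+\cos(\zeta(x-x_0))}3,\qquad0\le x\le1 .
\]
Next, $|\E e^{i\zeta Y}|=\prod_j(1-\rho_j\sin^2(\zeta p_j/2))^{1/2}$. If
$\rho\ge2/3$, then by convexity
\[
-\tfrac12\log\big(1-\rho\sin^2(\zeta p/2)\big)
\ge-\tfrac{3\rho}4\log\big(1-\tfrac23\sin^2(\zeta p/2)\big)=pD .
\]
So $\log\E\varrho(Y)\le-\Gamma(\sum_jp_jD_j)$, and the claim follows from the
concavity of $\Gamma$.
\end{proof}

The next two lemmas give the constant $2.21$ except when both $n>30$ and
$0.52<\eps<0.71$.

\begin{lemma}\label{lem:moderate}
If $\eps\le0.32$, then $\P(Z\ge\eps)\le e^{-2.21n\eps^2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cantelli}(b) we may assume $n\eps^2>0.76$, and so $n\ge8$.

\emph{The case $\eps\le0.19$.} Take $\theta=4.5\eps\le0.855$,
$t=1+x+x^2/3$ with $x=0.32\theta$, and $K=0.0458\theta^2$. By (\ref{eq:cx}),
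$c(t)+K\le0.097\theta^2$. We show below that $G\le K$. Granting this, Lemma
\ref{lem:formula}(a,b) and Markov's inequality give
\[
\log\P(Z\ge\eps)\le n(0.097\theta^2-\theta\eps)+0.287\theta
\le-n\eps^2(4.5-1.9643-0.3229)\le-2.21n\eps^2 .
\]
By (\ref{eq:criterion}) with $z=\theta e^{-a}+K$, the bound $G(a)\le K$ follows from
\[
\frac{\log(1+0.0458\,\theta e^a)}{\theta a}-0.18+\frac{e^{-a}}2+0.057\,\theta
-\min\Big(\frac{\theta a}{24},\frac12\Big)\ge0 .
\]
The first term decreases with $\theta$. It exceeds $0.1$ for $a\le1.368$ and
exceeds $0.68$ for $a\ge9$, which settles these two ranges.

In between, $\theta(0.057-a/24)$ also decreases with $\theta$, so we may set
$\theta=0.855$ and use $\theta a/24$ for the minimum. Call the resulting
expression $f(a)$, and put $k=0.0458\theta$. On $(0,3.24]$ we have $ke^a\le1$, so
\[
\frac{\log(1+ke^a)}a=\frac{\log(1+k)}a+\int_0^1\frac{ke^{ay}}{1+ke^{ay}}\,dy
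\]
is convex, and so is $f$. Its values at $2.4,2.5,2.6$ are $0.0035,0.0032,0.0037$,
and the three-point test applies. On $[3.24,9]$, use the tangent bound
$\log(1+ke^a)\ge a/2-0.927$ and drop $e^{-a}/2$. The resulting minorant of $f$ is
concave, and it exceeds $0.003$ at both endpoints.

\emph{The case $0.19\le\eps\le0.32$.} Take $\theta=1.18$, $t=1.44$,
$K=0.065+0.081/n$ and $\tau=1.6$. The ratio
$(\theta\eps-c(t)-0.065-2.21\eps^2)/\eps^2$ is concave in $1/\eps$ and exceeds
$0.081/0.76$ at both endpoints. Hence $\theta\eps-c(t)-K\ge2.21\eps^2$. By Lemma
\ref{lem:formula}(a,c), it suffices to prove $\ell\le\Gamma(D)$ for every atom.

For $a\ge4.35$ we have $g(a)\le\log(1+e^{-0.26a})/a<0.065$, so $\ell\le0$. For
the remaining $a$ we claim the following bounds.
\[
\begin{array}{c|cccccc}
a\in&(0,1.4]&[1.4,1.8]&[1.8,2.25]&[2.25,2.6]&[2.6,3.4]&[3.4,4.35]\\\hline
G\le&0.028&0.053&0.0612&0.065&0.065&0.0608\\
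D\ge&0&0.76&0.96&1.16&1.16&0.94
\end{array}
\]
These finish the proof. Indeed, Lemma \ref{lem:formula}(b) gives
$\ell\le8G(a)-0.262$, and this is at most $\Gamma(D)$ in each column.

On $(0,1]$, the bound on $G$ is (\ref{eq:negative}). Next, $W$ increases up to
$a\approx1.4506$ and then decreases. So $\log(1+W)\le M$, with $M=0.446$ on
$[1,1.8]$ and $M=0.4392$ on $[1.8,2]$. Since $ae^{-a}$ is concave on $[0,2]$, the
maximum of $M/a-\theta e^{-a}$ over a subinterval is attained at an endpoint. This
gives the bounds on $[1,2]$.

On $[2,4.35]$ the function $aG$ is concave by (\ref{eq:second}). For $a\le2.9$
this holds because $d^2e^{da}\le t^2e^{-ta}$, and for $a\ge2.9$ because
$d^2e^{da}<0.032<\theta(a-2)e^{-a}$. At $a=2.6,2.7,2.8$ we have
$G=0.064437,\,0.064672,\,0.064654$. The three-point test for $a(0.065-G)$ gives
$G\le0.065$. Concavity of $aG$ also shows that the superlevel sets of $G$ in
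$[2,4.35]$ are intervals. So $G$ increases on $[2,2.6]$ and decreases on
$[2.8,4.35]$. It remains to note that $G(2.25)<0.0612$ and $G(3.4)<0.0608$.

As for $D$, on $[1.4,4.35]$ we have $0.24\le u\le1/2$. Hence $\rho\ge2/3$ and
$(\log\rho)'=(1-2u)(\log W)'\ge-0.14$, so $a\rho$ increases. On an interval
$[a',a'']$ we therefore have $D\ge0.6\,a'\rho(a')\,\Xi(\sqrt{0.6}\,a'')$, which
yields the last row.
\end{proof}

\begin{lemma}\label{lem:large}
Let $\eps\ge0.32$, and suppose that $n\le30$ or $\eps\notin(0.52,0.71)$. Then
$\P(Z\ge\eps)\le e^{-2.21n\eps^2}$.
\end{lemma}
\begin{proof}
Take $t=\theta$, with $\theta$ and $K$ as follows.
\[
\begin{array}{c|cccccc}
\eps\in&[.32,.44]&[.44,.52]&(.52,.59]&[.59,.64]&[.64,.71)&[.71,1]\\\hline
\theta&1.7&2.1&2.37&2.7&3.05&3.9\\
K&0.1477&0.1356&0.121&0.1158&0.1112&0.1126\\
b_1&3.25&3.75&4&4.25&4.48&4.9
\end{array}
\]
Checking endpoints shows that $\theta\eps-c(\theta)-K\ge2.21\eps^2$ in each
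column. Let $(n_0,b_0,\mu)=(4,\,0.78,\,0.8)$ in the first column and
$(2,\,0.6,\,1.5)$ in the others. By Lemma \ref{lem:cantelli}(b) we may assume
$n\ge n_0$.

Call an atom \emph{small} if $b\le b_0$ and \emph{big} otherwise. Call a big atom
\emph{free} if $p\le1-\eps$. On the event $Z\ge\eps$, every big atom that is not
free is unseen.

\emph{Small atoms.} We claim that for a small atom and $0\le\theta'\le\theta+\mu$,
\begin{equation}\label{eq:small}
\log\big(1+(e^{\theta'a}-1)e^{-\theta a}\big)\le a(\theta'q+K).
\end{equation}
By convexity in $\theta'$, we may take $\theta'=\theta+\mu$. For $\theta\ge2.1$,
the derivative of the left side in $\theta$ is then at most
$ae^{-\theta a}\le aq$. So it is enough to treat $(\theta,K)=(1.7,\,0.1477)$ and
$(2.1,\,0.111)$.

Put $z=\theta'q+K$. The claim is trivial if $z\ge\theta'$. Otherwise, by
(\ref{eq:criterion}), it follows from
\[
\frac1a\log\frac{\theta'}z+\frac{\theta'-z}2+\frac{(\theta'^2-z^2)a}{24}\le\theta .
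\]
For fixed $q$ the left side decreases with $a$, because
$\log(\theta'/z)\ge1-z/\theta'$ and $\theta'a\le\sqrt{12}$. So we may take
$n=n_0$. The left side then increases with $p$. For the last two terms this is
clear. The first term equals $\beta/p-a^{-1}\log(1+K/(\theta'q))$, and the
subtracted quantity decreases as long as $a\le1-p$, which holds here. At $b=b_0$
the left side is below $1.67$ and $2$ in the two cases. This proves
(\ref{eq:small}).

\emph{Pairing.} Let $R$ be the missing mass among the small atoms, let $m_S$ be
their total mass, and put $\eps'=\eps+\sum_{j\text{ big}}p_jq_j$. Then
\[
\P(Z\ge\eps)\le\sum_T\P\big(T\text{ is unseen},\ R-\E R\ge\eps'-p(T)\big),
\]
where $T$ runs over the sets of big atoms that contain all the non-free ones. In
each summand apply Markov's inequality to $e^{n\theta'R}\prod_{j\in T}\xi_j$,
expand the exponential, and use (\ref{eq:unseen}) and (\ref{eq:small}). Choosing
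the better of $\theta'=\theta\pm\mu$ bounds the summand by
\[
\exp\big(n\,[\,c(\theta)+Km_S-\theta\eps'-\mu|\eps'-p(T)|\,]\big).
\]
Fix a free atom $i$, and pair each $T\not\ni i$ with $T\cup\{i\}$. The two
factors $e^{-n\mu|\eps'-p(T)|}$ in a pair sum to at most $1+e^{-\mu a_i}$. Therefore
\[
\log\P(Z\ge\eps)\le-2.21n\eps^2+\sum_{j\text{ free}}p_j\ell^*_j-\Gamma^*(\mu a_i),
\]
where
\[
\ell^*=\frac{\log2}p-n(\theta q+K),\qquad\Gamma^*(y)=\log\frac2{1+e^{-y}}\ge0 .
\]
If there is no free atom, the last two terms are absent and we are done.
Otherwise choose $i$ to maximize $\ell_i^*$. It then suffices to show that
$\ell^*\le\Gamma^*(\mu a)$ for every free atom.

\emph{Free atoms.} We have $\ell^*=\nu(p)+n(G_0(b)-K)$, where
$G_0(b)=(\log2)/b-\theta e^{-b}$. The sign of $G_0'$ is that of
$\theta b^2e^{-b}-\log2$, so $G_0$ decreases, increases and decreases again. In
each column $\theta b_1^2e^{-b_1}\ge\log2$. The local maximum is thus located
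beyond $b_1$, and its value is at most $(b_1-1)b_1^{-2}\log2$. This is at most
$K$ in columns 1, 2 and 6, and at most $K+0.009$ in the others.

In column 1, if $0.78\le b\le1.8$, then $G_0\le0.1094$, $p\le0.37$ and
$a\ge0.708$. So
\[
\ell^*\le0.374-4\cdot0.038<0.24\le\Gamma^*(\mu a).
\]
If $b\ge1.8$, then $a\ge1.449$ and
$\ell^*\le\nu(0.68)<0.412<0.42\le\Gamma^*(\mu a)$.

In the other columns $\nu(p)\le\nu(0.56)<0.394$. If $0.6\le b\le1$, then
$G_0\le0.003$ and $a\ge0.518$, so $\ell^*\le0.18<0.31\le\Gamma^*(\mu a)$. If
$b\ge1$, then $a\ge0.786$ and $\Gamma^*(\mu a)>0.42$, which suffices whenever
$G_0(b)\le K$.

This leaves only columns 3--5, where $n\le30$ and $p\le0.48$. There
$G_0(3.2)\le K$, so we may assume $b\ge3.2$. Then $a\ge2.34$ and
\[
\ell^*\le\nu(0.48)+30\cdot0.009<0.655<0.66\le\Gamma^*(\mu a).\qedhere
\]
\end{proof}

The remaining range contains the extremal deviation. Here we compare with
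$\Lambda$ itself.

\begin{lemma}\label{lem:critical}
Let $2.28\le\theta\le3.14$. If $n\ge31$, then $\psi(n\theta)\le n\Lambda(\theta)$.
Moreover,
\[
\Lambda(2.4)\le0.6512,\qquad\Lambda(2.7)\le0.8246,\qquad\Lambda(3.05)\le1.0433 .
\]
\end{lemma}
\begin{proof}
First let $t$ be any point of $[\theta-0.2,\theta]$, so that $0\le d\le0.2$. By
(\ref{eq:negative}), $G\le0$ on $(0,1]$. By Lemma \ref{lem:formula}(b),
$G'\ge\theta e^{-a}-(\log2)/a^2$, which is positive on $[1,3.8]$. Also
$G(2.8)>0$. Hence
\begin{equation}\label{eq:left}
G(a)\le G(2.8)\le G(3.8)-(0.03843\,\theta-0.06515),\qquad a\le2.8 .
\end{equation}
The function $S(a)=a^{-1}\log(1+e^{da})$ decreases and majorizes $g$. The
difference $S(4.8)-S(6.2)$ decreases with $d$, so it is at least $0.0265$. On the
other hand $S(4.8)-G(4.8)\le\theta e^{-4.8}+e^{-4.8t}<0.026$. Hence
\begin{equation}\label{eq:right}
g(a)\le G(4.8),\qquad a\ge6.2 .
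\end{equation}
So $G$ attains its supremum in $[3.8,6.2]$. On this interval $aG$ is concave, as
the right side of (\ref{eq:second}) is at most $0.011-0.019$. The three-point
test for $a(K-G)$ now gives $G\le K$ in the following cases, and this proves the
bounds on $\Lambda$.
\[
\begin{array}{ccc|c|c}
\theta&t&K&a&10^3\,a(K-G(a))\\\hline
2.4&2.33&0.167&4.0,\ 4.1,\ 4.2&0.95,\ 0.89,\ 1.66\\
2.7&2.59&0.1862&4.2,\ 4.3,\ 4.4&1.50,\ 0.84,\ 0.99\\
3.05&2.9&0.208&4.5,\ 4.6,\ 4.7&1.92,\ 1.31,\ 1.45
\end{array}
\]

Next, we have $\partial_t(c(t)+G)=1-1/t-u$. This is nonnegative for $t\ge\theta$,
where $u\le1/2$. It is negative for $t\le\theta-0.2$ and $a\ge3.8$, where
$W>2.1>t-1$. Therefore the infimum over $t$ in (\ref{eq:Lambda}) is attained in
$[\theta-0.2,\theta]$. Fix such a $t$ and put $K=\sup G$, so that
$c(t)+K=\Lambda(\theta)$. The function $2t^2c(t)/(t-1)^2$ is increasing and
$t\ge2.08$, so we may take $\tau=2.5$ in Lemma \ref{lem:formula}(c). It suffices
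to show that $\ell\le\Gamma(D)$ for every atom.

For $a\le2.8$, Lemma \ref{lem:formula}(b) and (\ref{eq:left}) give
$\ell\le0.287\theta-31(0.03843\theta-0.06515)<0$. For $a\ge6.2$ we have
$\ell\le0$ by (\ref{eq:right}).

In between, $\ell\le\nu(a/31)$. Also $|\log W|\le0.2a$, so
$\rho\ge\sech^2(a/10)\ge2/3$. Since $a\sech^2(a/10)$ increases in this range, on
an interval $[a',a'']$ we have
\[
D\ge\tfrac{15}{16}\,a'\sech^2(a'/10)\;\Xi(0.492\,a'').
\]
On $[2.8,3.9]$ this gives $D\ge2.34$, and $\Gamma(D)>0.358>\nu(3.9/31)$. On
$[3.9,5.4]$ and on $[5.4,6.2]$ it gives $D\ge2.6$, and
$\Gamma(D)>0.368>\nu(0.2)$.
\end{proof}

Our last lemma shows that $\Lambda$ is attained in the limit.

\begin{lemma}\label{lem:attained}
For every $\theta>0$ we have
$\liminf_n n^{-1}\sup_{\mathbf p}\psi(n\theta)\ge\Lambda(\theta)$. Consequently,
if $\P(Z\ge\eps)\le Me^{-Cn\eps^2}$ for some constants $M,C>0$, all $\eps>0$, all
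finitely supported $\mathbf p$ and all large $n$, then $C\le C_+$.
\end{lemma}
\begin{proof}
Put $F(t,a)=c(t)+G(a)$ and $t_1=\max(2,\theta)$. Since $\partial_tF\ge0$ for
$t\ge t_1$, we may restrict $t$ in (\ref{eq:Lambda}) to $[1,t_1]$. For a finitely
supported probability measure $\pi$ on $(0,\infty)$, the integral
$\int F(t,a)\,d\pi(a)$ is continuous and convex in $t$ and affine in $\pi$. By the
minimax theorem \cite{Fan}, for such a function the minimum over a compact
interval commutes with the supremum over a convex set. So, given $\eta>0$, some
$\pi$ satisfies $\int F(t,a)\,d\pi\ge\Lambda(\theta)-\eta$ for all $t\in[1,t_1]$.

Let $\mathbf p$ have $\lfloor n\pi(\{a\})/a\rfloor$ atoms of mass $a/n$ for each
$a$ in the support of $\pi$. Put the remaining mass, which is $O(1/n)$, on one
further atom. In the notation of Lemma \ref{lem:formula}, $\E Y\ge0$ at $t=1$ and
$\E Y\le1/2$ at $t=t_1$. Hence $\E Y=1-1/t$ for some $t\in[1,t_1]$. As
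$\Var Y=O(1/n)$, Chebyshev's inequality shows that $\E\varrho(Y)$ is bounded away
from $0$. Since $q_j\le e^{-a_j}$, Lemma \ref{lem:formula}(a) gives
$\psi(n\theta)\ge n(\Lambda(\theta)-\eta)-O(1)$.

For the second claim, integrating the assumed tail bound over $\eps\in[0,1]$ gives
$\E e^{n\theta Z}\le1+Mn\theta e^{n\theta^2/(4C)}$. Hence
$\Lambda(\theta)\le\theta^2/(4C)$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:sharp}]
We first locate $C_+$. For any $x\in(0,1)$ we have
$\log(1+W)\ge H(x)+x\log W$ and $c(t)-xt\ge\log(1-x)$. Therefore, for any $a>0$,
\[
\Lambda(\theta)\ge\log(1-x)+\theta(x-e^{-a})+\frac{H(x)+x\log(1-e^{-\theta a})}a .
\]
Taking $x=0.6$, $a=4.2$ and $\theta=2.585$ gives $\Lambda(2.585)\ge0.75618$, so
$C_+<2.2093$.

In the other direction, Lemma \ref{lem:formula}(b) gives
$\P(Z\ge\eps)\le2e^{-n(\theta\eps-\Lambda(\theta))}$. Apply this on $[0.52,0.58]$,
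$[0.58,0.64]$ and $[0.64,0.71]$ with $\theta=2.4$, $2.7$ and $3.05$ respectively.
By Lemma \ref{lem:critical}, $\theta\eps-\Lambda(\theta)\ge2.2\eps^2$ on each
interval. Together with Lemmas \ref{lem:moderate} and \ref{lem:large}, this shows
that $\P(Z\ge\eps)\le2e^{-2.2n\eps^2}$ in all cases. So $C_+\ge2.2$ by Lemma
\ref{lem:attained}.

Since $C_+<2.21$, Lemmas \ref{lem:moderate} and \ref{lem:large} prove Theorem
\ref{thm:upper} unless $n\ge31$ and $0.52<\eps<0.71$. In that case
$\theta=2C_+\eps$ lies in $[2.28,3.14]$, and Lemma \ref{lem:critical} gives
\[
\log\P(Z\ge\eps)\le n\big(\Lambda(\theta)-\theta\eps\big)
\le n\Big(\frac{\theta^2}{4C_+}-\theta\eps\Big)=-C_+n\eps^2 .
\]

For Theorem \ref{thm:lower}, put $\sigma=\eps/v$. By Markov's inequality it is
enough to find $s>0$ with
\begin{equation}\label{eq:need}
\psi(-ns)\le n\big(s\eps-C_-\eps^2\big)=\tfrac12nv\,\sigma(2s-\sigma).
\end{equation}
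By Lemma \ref{lem:cantelli}(a) we may assume that $n\ge4$, $\sigma\le2.3$ and
$n\sigma^2>11.68$, and also that $n\sigma^2>13.88$ if $n\ge7$.

If $\sigma\le0.99$, these conditions force $n\ge14/\sigma$, and Lemma
\ref{lem:lowermgf}(b) gives (\ref{eq:need}) with $s=\sigma$. For $\sigma$ in
$[0.99,1.39]$, $[1.39,1.7]$ and $[1.7,2.3]$, they force $n\ge8$, $n\ge5$ and
$n\ge4$ respectively. Take $s=1.2$, $1.55$ and $2$. On these intervals
$\frac12v\sigma(2s-\sigma)$ is at least $0.1123$, $0.1913$ and $0.3147$, so
(\ref{eq:need}) follows from Lemma \ref{lem:lowermgf}(a).

Finally, the optimality of $C_+$ is Lemma \ref{lem:attained}. For $C_-$ we use the
central limit theorem for occupancy \cite{We,KSC}. If $n$ balls are thrown
uniformly into $m$ cells and $n/m\to a\in(0,\infty)$, then the number of empty
cells, centered at its mean, is asymptotically normal with variance
$me^{-a}(1-(1+a)e^{-a})$. Take $\mathbf p$ uniform on $m=\lfloor n/a_*\rfloor$
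atoms. Then $\sqrt n\,Z$ converges in distribution to $N(0,v)$. A bound
$\P(Z\le-\eps)\le Me^{-Cn\eps^2}$, applied at $\eps=x/\sqrt n$, would give
$\P(N(0,v)\le-x)\le Me^{-Cx^2}$ for all $x>0$. Letting $x\to\infty$ shows that
$C\le1/(2v)$.
\end{proof}

\end{document}
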